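# Smooth, compactly supported inflow destroys every exponential tail of the BGK equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the BGK equation in a half-space with vacuum initial data. We construct an arbitrarily small inflow datum in $C_c^\infty$, with speeds at most 1, for which global solutions exist and every solution instantly develops a velocity tail at least as heavy as $\exp(-C\log^2|v|/\log\log|v|)$. In particular, all isotropic and tangential stretched exponential norms are infinite at every positive time. The construction works in every convex domain with nonempty boundary, and in bounded convex domains the rate is optimal up to the constant $C$. We also show that, among radial weights of sufficient polynomial growth, the half-space problem propagates exactly the doubling ones.

## 1. Introduction

### Setting

Let $n\ge2$ and let $\Omega\subsetneq\mathbb R^n$ be nonempty, open and convex. Write $x=(x_h,z)$, $v=(v_h,v_z)$ and $\mathbb R^n_+=\{z>0\}$. We study
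$$\partial_tf+v\cdot\nabla_xf=M[f]-f,\qquad f|_{t=0}=0,\qquad f=g\ge0\ \text{ on the incoming boundary}.$$
Here
$$M[f]=\rho\,\gamma_{u,T},\qquad \gamma_{u,T}(v)=\frac{e^{-|v-u|^2/2T}}{(2\pi T)^{n/2}},\qquad \rho\,(1,u,|u|^2+nT)=\int(1,v,|v|^2)f\,dv .$$
We set $M[f]=0$ where $\rho=0$ and for $x\notin\Omega$. Let $t_b=\sup\{\tau:x-\tau v\in\Omega\}$ and
$$f_g=e^{-t_b}g(t-t_b,x-t_bv,v)\mathbf 1_{t_b\le t}.$$

A *solution* on $[0,t_*]$ is a function $f\ge0$ with $\int_0^{t_*}\!\int_\Omega\!\int\langle v\rangle^2f<\infty$ that satisfies, almost everywhere,
$$f(t,x,v)=f_g(t,x,v)+\int_0^te^{-(t-s)}M[f](s,x-(t-s)v,v)\,ds.\tag{1}$$
We use the right side to define $f(t)$ for every $t$. We say that $g$ has *finite energy* if $\iint\langle v\rangle^2f_g(t)\,dx\,dv$ is locally bounded in $t\ge0$.

### Previous results

Perthame and Pulvirenti [4] proved that $f\mapsto M[f]$ is bounded in $L^\infty$ spaces with large polynomial weights, so that such weights are propagated. Lee, Park and Yun [3] showed that this fails for exponential weights. In the whole space, for $0<\beta\le2$, they found initial data that are small with weight $e^{\alpha|v|^\beta}$ and whose solution has infinite norm with weight $e^{\alpha'|v|^\beta}$, $0<\alpha'\le\alpha$.

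For the inflow problem, the strongest result I know is due to Lee, Park, Son and Yun [2, Theorem 1.2]. For each $1\le\beta\le2$ they construct an inflow datum on the half-space that is small with the *tangential* weight $e^{\alpha|v_h|^\beta}$. They also construct a local solution whose $L^p_vL^q_x$ and $L^q_xL^p_v$ norms with weight $e^{\alpha'|v_h|^\beta}$ are infinite. This solution is unique among those whose macroscopic fields stay comparable to the fields of $f_g$. Their appendix explains why the method does not handle data with isotropic Gaussian decay.

In both constructions the datum depends on $\beta$ and contains arbitrarily fast particles, and its free transport already has unbounded temperature.

### New results

Put
$$\Phi(a)=\frac{\log^2(16+a)}{\log\log(16+a)},\qquad a\ge0 .$$

**Theorem 1.** *Let $\Omega=\mathbb R^n_+$. There are constants $C_*,v_*$ depending only on $n$, and a nonnegative $g\in C_c^\infty(\mathbb R\times\partial\Omega\times\mathbb R^n)$ supported in $\{t\ge0,\ |v|\le1,\ v_z\ge\frac12\}$, such that the following hold for the inflow $\eta g$, for every $\eta>0$.*

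*(a) There is a global solution such that $\langle v\rangle^mf$ is bounded on bounded time intervals for every $m$.*

*(b) Every solution, on any interval $[0,t_*]$, satisfies*
$$\int_{\Omega\cap B(tv,1)}f(t,x,v)\,dx\ \ge\ \eta\,e^{-t}\,e^{-C_*\Phi(|v|)}$$
*whenever $0<t\le t_*$, $v_z\ge0$ and $|v|\ge\max(v_*,t^{-1/2})$.*

*(c) For every solution, every $t\in(0,t_*]$ and all $1\le p,q\le\infty$,*
$$\|Wf(t)\|_{L^p_vL^q_x}=\|Wf(t)\|_{L^q_xL^p_v}=\infty\qquad\text{for }W=e^{2C_*\Phi(|v_h|)}.$$
*The same therefore holds for $W=\langle v\rangle^\delta e^{\alpha|v_h|^\beta}$ and $W=\langle v\rangle^\delta e^{\alpha|v|^\beta}$, for all $\alpha,\beta>0$ and $\delta\ge0$.*

Each of these norms of $f_{\eta g}(t)$ is $O(\eta)$, uniformly in $t$. So Theorem 1 strengthens the ill-posedness result of [2] in four ways.

- One smooth datum with bounded velocities works for every $\beta>0$, and for isotropic as well as tangential weights.
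- The solution loses all stretched exponential decay, not only decay with the exponent $\beta$ of the datum.
- The conclusion holds for every solution, with no assumption on its macroscopic fields.
- Solutions exist globally.

By Lemma 4 below, equation (1) with this datum has no local solution bounded in any of the isotropic exponential norms, even if finite energy is not assumed. For the same datum, the hard-sphere Boltzmann equation has a local solution with Gaussian tails [2, Theorem 1.3]. The two models are thus separated with the same data and the same norm.

The function $\Phi$ is the true threshold in bounded domains.

**Theorem 2.** *Let $\Omega$ be bounded and convex. For a solution on $[0,t_*]$ put*
$$\mathcal I(\kappa)=\int_0^{t_*}\!\!\int_\Omega\int e^{\kappa\Phi(|v|)}f\,dv\,dx\,dt .$$

*(a) If $g\le Ce^{-\alpha|v|^\beta}$ for some $C,\alpha,\beta>0$, then every solution has $\mathcal I(\kappa)<\infty$ for all $\kappa<1$.*

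*(b) There is a datum $g$, the restriction of a $C_c^\infty$ function supported in $|v|\le1$, for which a global solution exists and every solution has $\mathcal I(C_*)=\infty$, however small $t_*>0$ is.*

Finally, we determine which weights are propagated without loss. Call $w:[0,\infty)\to[1,\infty)$ *admissible* if $w(a)/(1+a)^{m_0}$ is nondecreasing for some $m_0>2n+2$. Call it *doubling* if $\sup_a w(2a)/w(a)<\infty$. We write $wf$ for $w(|v|)f$.

**Theorem 3.** *Let $\Omega=\mathbb R^n_+$ and let $w$ be admissible.*

*(a) If $w$ is doubling, every finite-energy $g$ with $wg\in L^\infty$ has a global solution with $\|wf(t)\|_\infty\le e^{C_wt}\|wg\|_\infty$.*

*(b) If $w$ is not doubling, there is a finite-energy $g$ with $wg\in L^\infty$ for which a global solution exists and every solution has $\|wf(t)\|_\infty=\infty$ for all $t>0$.*

I do not claim uniqueness; the lower bounds do not need it. The optimality of $\Phi$ is proved only for bounded domains.

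### Idea of the proof

Far from a small source, the first particles to arrive are fast, say of speed $V$. If slow gas of comparable density is injected there, the mixture has temperature at least of order $V^2$. Its Maxwellian emits still faster particles, and the process can be repeated.

The difficulty is that the solution is not known near vacuum, so we do not know which density to inject. We therefore fix a schedule for the amount of fast gas, and consider a step at which a given solution falls behind it. Being on schedule before that step gives a lower bound, and being behind after it gives upper bounds. Together they determine the density well enough for the injection to work. This is a contradiction unless the speed is already very large.

## 2. Existence and finite energy

The triangle inequality in $L^p(\gamma_{u,T})$ and Jensen's inequality give, for $p\ge2$,
$$\int|v|^pM[f]\,dv\le\rho\,(|u|+C\sqrt{pT})^p\le(Cp)^{p/2}\int|v|^pf\,dv,\qquad C=C(n).\tag{2}$$

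**Lemma 4.** *Let $g$ have finite energy. Suppose that $f\ge0$ satisfies (1) and that $\int_0^{t_*}\!\iint\langle x\rangle^{-m}\langle v\rangle^{m+2}f<\infty$ for some $m\ge0$. Then $f$ is a solution.*

*Proof.* Let $\phi_\lambda(x)=(1+|x|/\lambda)^{-m}$ with $\lambda\ge1$. For $0\le\tau\le t_*$,
$$\phi_\lambda(y+\tau v)\le\phi_\lambda(y)(1+\tau|v|/\lambda)^m\le C\phi_\lambda(y)+C\langle y\rangle^{-m}|v|^m .$$
By (1) and (2), the integrable function $e_\lambda(t)=\iint\phi_\lambda\langle v\rangle^2f(t)$ satisfies $e_\lambda(t)\le C+C\int_0^te_\lambda$, with $C$ independent of $\lambda$. Apply Gronwall's lemma and let $\lambda\to\infty$. ∎

The next lemma adapts the estimate of [4].

**Lemma 5.** *If $w$ is admissible and doubling, then $\|wM[f]\|_{L^\infty_v}\le C_w\|wf\|_{L^\infty_v}$.*

*Proof.* Assume $f\le1/w$ and $\rho>0$, and put $a=(|u|^2+nT)^{1/2}$. We claim that $\rho\le CT^{n/2}/w(a)$.

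The ball $B(u,2\sqrt{nT})$ carries at least $\frac34$ of the mass. If $a\le1$ or $nT\le a^2/25$, then $w(|v|)\ge c\,w(a)$ on this ball; in the second case this is because $|v|\ge a/2$ there. The claim follows in these cases. Otherwise $1<a\le C\sqrt T$, and the claim follows from
$$\tfrac34\rho a^2\le\int_{|v|\ge a/2}|v|^2f\,dv\le \frac{Ca^{n+2}}{w(a/2)} .$$

With $\xi=(v-u)/\sqrt T$ we have $|v|\le a(1+|\xi|)$, so $w(|v|)\le C(1+|\xi|)^Cw(a)$. Hence $wM[f]\le C(1+|\xi|)^Ce^{-|\xi|^2/2}\le C_w$. ∎

**Proposition 6.** *Theorem 3(a) holds in every convex $\Omega$. The same solution works for all admissible doubling $w$ with $wg\in L^\infty$.*

*Proof.* We use compactness by velocity averaging, as in [5]. For $\delta>0$, put $f_\delta=0$ for $t<0$. Define $f_\delta$ successively on time intervals of length $\delta$ by (1), with $M[f](s,\cdot)$ replaced by $M[f_\delta](s-\delta,\cdot)$. Lemma 5 gives
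$$\|wf_\delta(t)\|_\infty\le e^{C_wt}\|wg\|_\infty.$$
Thus $f_\delta$ and $(\partial_t+v\cdot\nabla_x)f_\delta$ are bounded in $L^2_{loc}((0,\infty)\times\Omega\times\mathbb R^n)$. Under this hypothesis, the averaging lemma [1] states that $\int\varphi(v)f_\delta\,dv$ is bounded in $H^{1/2}_{loc}$ for each $\varphi\in C_c^\infty$.

Along a sequence $\delta\to0$, $f_\delta$ converges weak-$*$ to some $f$ obeying the same bounds. By averaging and the uniform velocity decay, we may assume that the moments of order at most 2 converge almost everywhere to those of $f$. Where $\rho>0$ we have $T>0$, so $M[f_\delta]\to M[f]$ in $L^1_v$. Where $\rho=0$ the same holds, because $\|M[f_\delta]\|_{L^1_v}=\rho_\delta\to0$.

By dominated convergence, $M[f_\delta]$ and its time shift by $\delta$ converge to $M[f]$ in $L^1$ on bounded sets. So $f$ satisfies (1). It has finite energy by Lemma 4, with $n<m<m_0-n-2$. ∎

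## 3. The inflow datum

Take a point of $\Omega$ and place the origin at a nearest boundary point. After a rotation,
$$B(\ell e_n,\ell)\subset\Omega\subset\{z>0\}\qquad\text{for some }\ell>0 .$$
If $h(t,x,v)=h_0(x-tv,v)$ and $h_0$ vanishes for $z\ge0$, then the inflow $g=e^{-t}h|_{\partial\Omega}$ has $f_g=e^{-t}h$ in $\Omega$. All our data have this form.

Fix $\chi,\psi\in C_c^\infty(\mathbb R^n)$ such that

- $0\le\chi\le1$, $\chi=1$ on $B(0,1)$, and $\operatorname{supp}\chi\subset B(0,2)$;
- $\psi\ge0$, $\int\psi=1$, and $\operatorname{supp}\psi\subset B(\frac34e_n,\frac14)$.

The basic *packet* is the free transport solution
$$\Pi(t,x,v)=\chi(x-tv)\psi(v).$$
For $0\le t\le1$, its density $\varrho=\int\Pi\,dv$ satisfies
$$\varrho(t,0)=1,\qquad\varrho(t,x)=0\ \text{ for }|x|\ge3,\qquad|\nabla_x\varrho|\le C.\tag{3}$$

**Constants.** In Sections 3 and 4, $c$ and $C$ depend only on $n,\chi,\psi$. We first choose $D\ge10$ large in terms of these constants. We then choose $k_0$ large in terms of $n,D,\ell$. In particular, an exponent written $C$ never depends on $D$.

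For each $k\ge k_0$, called a *stage*, set
$$N=4^k,\qquad R=2^N,\qquad\varepsilon=R^{-D},\qquad Q=\frac{4DN}{k},\qquad A=R^{-Q}.$$
We add the subscript $k$ when comparing stages. As $k\to\infty$,
$$Q\to\infty,\qquad 2^Q=R^{o(1)},\qquad2^{kQ}=R^{4D},\qquad A\ge2^{-N^2},\qquad A_{k+1}\le A_k^8.\tag{4}$$

For $0\le i\le N$ and $-1\le j\le N$ put
$$t_j=4^jR,\qquad x_{ij}=\tfrac14\,2^it_j\,e_1+5e_n,\qquad b_{ij}=2^{(j-i)Q},$$
and let $\Pi_{ij}(t,x,v)=\Pi(t-2t_j,x-x_{ij},v)$. Note that $t_N=R^3$, and that $b_{ij}\ge A$ for $j\ge0$. Define
$$H_k=\Pi_{0,-1}+R\sum_{j=0}^{N-1}\sum_{i=j}^Nb_{ij}\Pi_{ij},\qquad h(t,x,v)=\sum_{k\ge k_0}A_kH_k\Big(\frac t{\varepsilon_k},\frac x{\varepsilon_k},v\Big),\qquad g=e^{-t}h|_{\partial\Omega}.\tag{5}$$

For $t>0$ let
$$r(t,x,v)=\max\big(|x|/t,\ |v|\big).$$
On the support of $\Pi_{ij}$ we have $|x-x_{ij}-(t-2t_j)v|<2$, $|v|\le1$ and $v_z\ge\frac12$. Hence, on this support:

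- **(P1)** $z<0$ if $t\le2t_j-14$;
- **(P2)** $z>(t-2t_j)/2$ if $t\ge2t_j$;
- **(P3)** if $z>0$, then $t\ge t_j$ and $r\le 2^i/4+7/t_j+1<2^{i+1}$.

By (P1), $h_0=h(0)$ vanishes for $z\ge0$. The $k$-th term of $h_0$ is supported in $|x|\le C\varepsilon R^4\le1$. Its derivatives of order $m$ are bounded by $C_mR^{2+Dm-Q}$, which is summable in $k$. So $h_0\in C_c^\infty$. Since $v_z\ge\frac12$ on its support, $g$ has the regularity and support stated in Theorems 1 and 2(b). It also has finite energy.

The main estimate is the following.

**Proposition 7.** *There are $C_*=C_*(n)$ and $v_*=v_*(n,\ell)\ge2$ such that every solution on $[0,t_*]$ with the inflow (5) satisfies*
$$\int_0^{|v|^{-2}}\!\!\int_{|y|\le|v|^{-2}}e^sM[f](s,y,v)\,dy\,ds\ \ge\ e^{-C_*\Phi(|v|)}$$
*for all $|v|\ge\max(v_*,t_*^{-1/2})$.*

## 4. Proof of Proposition 7

### Step 1. Rescaling to one stage

Fix a stage $k$ with $\varepsilon R^3\le t_*$. For $0<t\le R^3$ and $x\in\Omega'=\Omega/\varepsilon$ put
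$$F(t,x,v)=A^{-1}e^{\varepsilon t}f(\varepsilon t,\varepsilon x,v),\qquad H(t,x,v)=A^{-1}h(\varepsilon t,\varepsilon x,v).$$
Since $M$ is homogeneous of degree one, (1) becomes
$$F=H+G\ \text{ in }\Omega',\qquad G(t,x,v)=\varepsilon\int_0^tM[F](s,x-(t-s)v,v)\,ds .$$
The formula for $G$ makes sense for all $x\in\mathbb R^n$. From now on $\rho,u,T$ are the fields of $F$.

Consider first the other stages $k'$.

- If $k'<k$, then by (P3) the stage does not enter $\{z>0\}$ before the original time $\varepsilon_{k'}R_{k'}/4\ge R^{(1-D)/4}/4>\varepsilon R^3$. It contributes nothing to $H$.
- If $k'>k$, then $\varepsilon_{k'}R_{k'}^3\le\varepsilon$. By (P2), its contribution to $H$ is supported in $z>(t-1)/2$ for $t\ge1$.

By (P3), $\iint_{z>0}(1+r^2)H_k\le CN^2R^3\le R^4/2$, and likewise for every stage. The rescaling does not change $r$. So, by (4), the stages $k'>k$ contribute at most $A^{-1}\sum_{k'>k}A_{k'}R_{k'}^4\le A$ to $\iint_{\Omega'}(1+r^2)H$. Therefore
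$$\iint_{\Omega'\times\mathbb R^n}(1+r^2)H(t)\le R^4 .\tag{6}$$

Let $0\le j<N$ and $1\le l\le N$. By (P1) and (P3), a packet $\Pi_{i'j'}$ can meet $\{z>0,\ r\ge2^l\}$ at a time $t\le t_{j+1}$ only if $j'\le j$ and $i'\ge l$. In that case $b_{i'j'}\le b_{lj}$. Since also $A\le b_{lj}$,
$$\iint_{\Omega'\times\mathbb R^n}r^2\mathbf 1_{r\ge2^l}H(t)\le R^4b_{lj}\qquad(t\le t_{j+1}).\tag{7}$$

Finally, each packet in $H_k$ is isolated for a unit of time:

**(P4)** The ball $B_{ij}=B(x_{ij},4)$ lies in $\Omega'$. For $2t_j\le t\le2t_j+1$, no packet in $H$ other than $\Pi_{ij}$ meets it.

Indeed, on this ball $1<z<9$ and $|x|^2\le R^8<2\ell z/\varepsilon$, so the ball lies in $B(\ell e_n/\varepsilon,\ell/\varepsilon)\subset\Omega'$. Packets with $j'>j$ are still in $\{z<0\}$. Packets with $j'<j$, and those of stages $k'>k$, are in $\{z>9\}$. The other packets with $j'=j$ are supported in balls of radius 3 whose centres are at least $t_j/4$ away.

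### Step 2. Counting collisions

Call $(s,y)\in(0,R^3)\times\Omega'$ a *site* if $\rho(s,y)>0$. Define
$$d\mu=\varepsilon\rho\,ds\,dy,\qquad d\nu=\gamma_{u,T}(v)\,dv\,d\mu,\qquad E(t,U)=\int_{s<t}r^2\mathbf 1_{r\ge U}\,d\nu .$$
Then $G(t)\,dx\,dv$ is the image of $\nu|_{s<t}$ under $(s,y,v)\mapsto(y+(t-s)v,v)$.

The function $r$ does not increase along free flight, because $(y+(t-s)v)/t$ is a convex combination of $y/s$ and $v$. Hence
$$\iint r^2\mathbf 1_{r\ge U}G(t)\le E(t,U).\tag{8}$$

Since $F$ and $M[F]$ have the same mass and energy, $\int(1+r^2)M[F]\,dv\le2\int(1+r^2)F\,dv$. By (6), the quantity $Z=\int(1+r^2)\,d\nu$ therefore satisfies $Z\le2\varepsilon R^3(R^4+Z)$. This gives
$$\int(1+r^2)\,d\nu\le R^{8-D}.\tag{9}$$
To justify absorbing $Z$, first replace $|x|/t$ by $\min(|x|/t,L)$ in the definition of $r$. The same inequalities hold, and $Z$ is then finite because $f$ has finite energy. Now let $L\to\infty$.

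At each site define $\sigma\ge0$ by $\rho\sigma^2=\int r^2F\,dv$. Then
$$|y|\le s\sigma,\qquad|u|^2+nT\le\sigma^2 .\tag{10}$$
If $\sigma\ge2U$ and $U\ge1$, then $\int r^2\mathbf 1_{r<U}F\,dv\le\rho\sigma^2/4$. Consequently
$$\int(1+r^2)M[F]\,dv\le3\rho\sigma^2\le4\int r^2\mathbf 1_{r\ge U}F\,dv .$$
Combining this with (7) and (8), we obtain, for $0\le j<N$ and $1\le l\le N$,
$$\int_{\{s<t_{j+1},\ \sigma\ge2^{l+1}\}}(1+r^2)\,d\nu\le4\varepsilon R^3\big(R^4b_{lj}+E(t_{j+1},2^l)\big).\tag{11}$$

We also need a Gaussian lower bound. Projecting onto the direction of $u$ shows that $\int_{|v|\ge U}\gamma_{u,T}\,dv\ge ce^{-U^2/T}$ for all $u$. Since $4^k=N$, it follows that
$$T\ge cV^2\quad\Longrightarrow\quad\int_{|v|\ge2^kV}\gamma_{u,T}\,dv\ge R^{-C}.\tag{12}$$

### Step 3. The schedule

Say that $j\in\{0,\dots,N\}$ is *reached* if $E(t_j,2^i)\ge b_{ij}$ for some $0\le i\le N$. By (9), $N$ is not reached.

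The index $0$ is reached, thanks to the packet $\Pi_{0,-1}$. Let $0\le t-2t_{-1}\le\frac12$. By (P4), $H=\psi(v)$ on $B(x_{0,-1},\frac12)$. By (9), $\int G\,dv\le1$ on at least half of this ball. There $1\le\rho\le2$ and $n\rho T\ge\int|v-u|^2\psi\,dv\ge c$. So (12) with $V=1$ gives
$$E(t_0,2^k)\ge\varepsilon R^{-C}\ge R^{-4D}=b_{k0}.$$

Choose $j$ such that $j$ is reached and $j+1$ is not. Choose $i$ as in the definition, and write $V=2^i$ and $b=b_{ij}$. Then
$$E(t_j,V)\ge b,\qquad E(t_{j+1},2^l)<2^{(i-l+1)Q}\,b\quad(0\le l\le N).\tag{13}$$
By (9), $b\le R^{-1}$, so $i-j\ge N/Q=k/(4D)\ge6$. In particular $64\le V\le R$, and the packet $\Pi_{ij}$ occurs in $H_k$.

Let $S$ be the set of sites with $\sigma<V/16$. Apply (11) with $l=i-5$, and then use (13) and (4):
$$\int_{S^c\cap\{s<t_{j+1}\}}(1+r^2)\,d\nu\le4\varepsilon R^3\big(R^42^{5Q}+2^{6Q}\big)b\le R^{8-D}b.\tag{14}$$
So the sites in $S$ contribute at least $b/2$ to $E(t_j,V)$.

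At a site in $S$, (10) shows that $r\ge V$ forces $r=|v|$ and $|v-u|\ge\frac{15}{16}|v|$. Since $\frac13(\frac{15}{16})^2>\frac14$,
$$\int r^2\mathbf 1_{r\ge V}\gamma_{u,T}\,dv\le Ce^{-V^2/4T}\int|v-u|^2\,T^{-n/2}e^{-|v-u|^2/6T}\,dv\le CV^2e^{-V^2/4T}.$$
On the other hand, if $|v|\le V/3$ then $|v-u|\le V/2$. As $T\le V^2$, this gives $\gamma_{u,T}(v)\ge cV^{-n}e^{-V^2/4T}$. Comparing the two estimates, we get
$$\int_{S\cap\{s<t_j\}}\ \inf_{|v|\le V/3}\gamma_{u,T}(v)\ d\mu\ \ge\ cV^{-n-2}b\ \ge\ R^{-C}b.\tag{15}$$

It remains to show that $V$ is large. Steps 4 and 5 prove that $i>N-k$.

### Step 4. The fast gas at the packet $\Pi_{ij}$

Fix $t\in[2t_j,2t_j+1]$ and write $B=B_{ij}$. For $x\in B$,
$$tV/10\le|x|\le Vt_j/4+9 .\tag{16}$$
Split $G=G_S+G_{S^c}$ according to whether the emitting site lies in $S$, and put $P(x)=\int G_S(t,x,v)\,dv$. With $\tau=t-s$, the change of variables $y=x-\tau v$ gives
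$$P(x)=\int_{S\cap\{s<t\}}K(x)\,d\mu,\qquad K(x)=\tau^{-n}\gamma_{u,T}\Big(\frac{x-y}\tau\Big).$$
We prove four facts on $B$.

**(i) $G_S$ is supported in $|v|>V/16$.** If $(s,y)\in S$ and $|v|\le V/16$, then $|y+\tau v|\le tV/16$ by (10). By (16), this point is not in $B$.

**(ii) $P\ge R^{-C}b$.** For sites in $S$ with $s<t_j$ we have $t_j\le\tau\le R^3$ and
$$|x-y|/\tau\le V/4+9/t_j+V/16\le V/3.$$
Now apply (15).

**(iii) With $P_0=\inf_BP$, we have $P\le2P_0$.** The function $K$ is a Gaussian in $x$ centred at $y+\tau u$, and $|y+\tau u|\le tV/16$. By (16),
$$d:=|x-y-\tau u|\ge 3tV/80\ge R.$$
With $\zeta=d/(\tau\sqrt T)$,
$$K=(2\pi)^{-n/2}d^{-n}\zeta^ne^{-\zeta^2/2},\qquad|\nabla K|=\zeta^2K/d .$$
Both quantities are bounded uniformly in the site, so we may differentiate $P$ under the integral. Treating $\zeta\le N^2$ and $\zeta>N^2$ separately gives
$$|\nabla K|\le N^4R^{-1}K+e^{-N^3}.$$
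By (9), $\mu$ has mass at most 1. By (ii) and (4), $P\ge R^{-C}2^{-N^2}$. Hence
$$|\nabla\log P|\le N^4R^{-1}+R^C2^{N^2}e^{-N^3}\le\tfrac1{20}.$$
Since $B$ has diameter 8, (iii) follows.

**(iv) $P_0\le Rb/2$.** By (i), (8) and (13),
$$P_0|B|\le E(t_{j+1},V/16)\le2^{5Q}b,$$
and $2^{5Q}=R^{o(1)}$.

### Step 5. Heating

By (P4), the density of $H$ on $B$ is $Rb\,\varrho(t-2t_j,x-x_{ij})$. Put $\lambda=P_0/(Rb)$. By (ii) and (iv), $R^{-C}\le\lambda\le\frac12$.

By (3) and the intermediate value theorem, $\varrho$ takes the value $\frac32\lambda$ within distance 3 of the centre. The gradient bound in (3) then gives a ball $B'\subset B$ of radius $c\lambda$, hence of volume at least $R^{-C}$, on which
$$P_0\le\int H\,dv\le2P_0 .$$

By (14) and Chebyshev's inequality, the set where $\int G_{S^c}\,dv>P_0$ has measure at most $R^{8-D}b/P_0\le R^{C-D}$. For large $D$ this is at most $|B'|/2$. So, for almost every $t\in[2t_j,2t_j+1]$, there is a set of measure at least $R^{-C}$ on which:

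- $\rho\le5P_0$;
- $F$ has mass at least $P_0$ in $\{|v|\le1\}$;
- $F$ has mass at least $P_0$ in $\{|v|>V/16\}$.

On this set
$$n\rho^2T=\frac12\iint|v-v'|^2F(v)F(v')\,dv\,dv'\ge P_0^2\,(V/16-1)^2 ,$$
so $T\ge cV^2$. Integrating (12) over this set and over $t$, and using $\rho\ge P_0\ge R^{-C}b$, we obtain
$$E(t_{j+1},2^kV)\ge\varepsilon R^{-C}b=R^{-D-C}b .$$
If $i+k\le N$, then (13) with $l=i+k$ gives
$$E(t_{j+1},2^kV)<2^{(1-k)Q}b\le R^{-2D}b .$$
These two bounds are incompatible once $D\ge C$. Hence $i>N-k$, and $V\ge R/\sqrt N\ge3\sqrt R$.

### Step 6. Conclusion

Estimate (15) now applies to every $|v|\le\sqrt R$. The sites in (15) have $s\le R^3$ and $|y|\le R^4$. In the original variables both bounds are multiplied by $\varepsilon$, so they become at most $R^{-1}$. Using $b\ge A$ and $Q\to\infty$, we find
$$\int_0^{1/R}\!\!\int_{|y|\le1/R}e^sM[f](s,y,v)\mathbf 1_{s\le t_*}\,dy\,ds\ge A\varepsilon^nR^{-C}b\ge A^3\qquad(|v|\le\sqrt R).$$

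Take $v_*=R_{k_0}$. Given $|v|\ge\max(v_*,t_*^{-1/2})$, let $k$ be the least stage with $|v|\le\sqrt{R_k}$. Then $\varepsilon R^3\le R^{-1}\le|v|^{-2}\le t_*$, so the argument above applies to this stage. Moreover $2^{N/8}<|v|\le2^{N/2}$. Thus $N\asymp\log|v|$ and $k\asymp\log\log|v|$, and
$$\log A^{-3}=12D\log2\cdot\frac{N^2}{k}\le C_*\Phi(|v|).$$
This proves Proposition 7. ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Take $g$ from (5), with $\ell=1$. By homogeneity we may assume $\eta=1$. Part (a) follows from Proposition 6.

For (b), let $y\in\Omega$ and $s,|y|\le|v|^{-2}\le t$. Since $v_z\ge0$, the point $y+(t-s)v$ lies in $\Omega$. Its distance from $tv$ is at most $|v|^{-2}+|v|^{-1}<1$. Integrate (1) over $\Omega\cap B(tv,1)$ and apply Proposition 7.

For (c), let
$$Y_a=\{(x,v):v\in B(a(e_1+e_n),1),\ x\in\Omega\cap B(tv,1)\}.$$
On $Y_a$, both $\Phi(|v|)$ and $\Phi(|v_h|)$ equal $(1+o(1))\Phi(a)$ as $a\to\infty$. So (b) gives $\iint_{Y_a}Wf(t)\to\infty$. The set $Y_a$ lies in a product of balls of radii $t+1$ and $1$. By Hölder's inequality, the integral is at most $C_t$ times either mixed norm, with $C_t$ independent of $a$. Both norms are therefore infinite. ∎

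**Proof of Theorem 2(b).** Take $g$ from (5). A global solution exists by Proposition 6.

Let $\omega=v/|v|$ satisfy $|\omega-e_n|\le\frac12$, and let $|v|$ be large. If $y\in\Omega$ and $|y|\le|v|^{-2}$, then $y+\ell\omega\in B(\ell e_n,\ell)$. By convexity, a particle emitted at $y$ with velocity $v$ stays in $\Omega$ for a time at least $\ell/|v|$. Once $|v|^{-2}+\ell/|v|\le t_*$, Proposition 7 and (1) give
$$\int_0^{t_*}\!\!\int_\Omega f(t,x,v)\,dx\,dt\ge e^{-t_*}\frac\ell{|v|}\,e^{-C_*\Phi(|v|)} .$$
Multiplying by $e^{C_*\Phi(|v|)}$ and integrating over the cone gives $\mathcal I(C_*)=\infty$. ∎

**Proof of Theorem 2(a).** We iterate the gain of one moment by transport, an idea going back to [5]. Put $I_p=\int_0^{t_*}\!\iint|v|^pf$, so that $I_2<\infty$.

A particle with velocity $v$ stays in $\Omega$ for a time at most $\operatorname{diam}(\Omega)/|v|$. By (1), (2) and the bound on $g$, for integers $p\ge2$,
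$$I_{p+1}\le e^{Cp\log p}+\operatorname{diam}(\Omega)\,(Cp)^{p/2}I_p .$$
By induction, $\log I_p\le\frac14p^2\log p+C'p^2$.

For large $U$ take $p=\lceil2\log U/\log\log U\rceil$. Then
$$\int_0^{t_*}\!\!\iint_{|v|\ge U}f\le U^{-p}I_p\le e^{-(1-o(1))\Phi(U)} .$$
Since $\Phi(2U)/\Phi(U)\to1$, summing over dyadic shells gives $\mathcal I(\kappa)<\infty$ for every $\kappa<1$. ∎

## 6. Proof of Theorem 3

Part (a) is Proposition 6. For (b) one collision suffices, because here we may inject hot gas directly, in the spirit of [2, 3].

**The datum.** For $k\ge1$ let $\tau_k=10^{-k}$ and
$$h_k(t,x,v)=\frac1{w(V_k)}\,\Pi\Big(\frac t{\tau_k}-20,\ \frac x{\tau_kV_k}-5e_n,\ \frac v{V_k}\Big).$$
This is a free transport solution supported in $|v|\le V_k$. Its mass is $m_k=(\int\chi)\,\tau_k^nV_k^{2n}/w(V_k)$.

Since $m_0>2n+2$, we have $V_k^2m_k\to0$ as $V_k\to\infty$. Since $w$ is not doubling, we can choose $V_k\ge1$ inductively so that
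$$w(2V_k)\ge k\,\tau_k^{-1}w(V_k),\qquad V_k^2m_k\le m_{k-1}/4\quad(\text{the latter for }k\ge2).$$

Let $g=e^{-t}\sum_kh_k|_{z=0}$. It has finite energy. The function $h_k$ vanishes in $\{z\ge0\}$ for $t\le6\tau_k$, and its boundary trace is supported in $6\tau_k\le t\le20\tau_k$. These time intervals are disjoint, so $wg\le\|\psi\|_\infty$. A global solution exists by Proposition 6 with the weight $(1+a)^{m_0}$.

**The lower bound.** Let $f$ be any solution, and take $k$ with $21\tau_k\le t_*$. Up to time $21\tau_k$, only the $h_l$ with $l\ge k$ have entered. So (1) and Gronwall's lemma give
$$\iint\big(1+|v|^2/V_k^2\big)f(s)\le Cm_k\qquad(s\le21\tau_k).$$

Let $20\tau_k\le s\le20.5\,\tau_k$, and put $B_k=B(5\tau_kV_ke_n,\tau_kV_k/2)$ and $\bar\rho=V_k^n/w(V_k)$. On $B_k$ we have $f\ge c\,\psi(v/V_k)/w(V_k)$, so $\rho\ge c\bar\rho$ and $\rho T\ge cV_k^2\bar\rho$. By Chebyshev's inequality, on at least half of $B_k$,
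$$\rho\big(1+(|u|^2+nT)/V_k^2\big)\le C\bar\rho .$$
There $\rho\asymp\bar\rho$, $T\asymp V_k^2$ and $|u|\le CV_k$. Hence $M[f]\ge c/w(V_k)$ for $|v|\le3V_k$.

Now let $21\tau_k\le t\le t_*$, $v_z\ge0$ and $2V_k\le|v|\le3V_k$. By (1),
$$\int_{\Omega\cap B(tv,\,70\tau_kV_k)}f(t,x,v)\,dx\ge c\,e^{-t}\,\frac{\tau_k(\tau_kV_k)^n}{w(V_k)} .$$
Dividing by the volume of the ball gives
$$\|wf(t)\|_\infty\ge c\,e^{-t}\,\tau_k\frac{w(2V_k)}{w(V_k)}\ge c\,e^{-t}k .$$
For fixed $t>0$ this holds for all large $k$, so $\|wf(t)\|_\infty=\infty$. ∎
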